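\documentclass[11pt]{amsart}

\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[Essential dimension and the Arason invariant]{Essential dimension,
differential forms,\\and the Arason invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

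\begin{abstract}
We prove that in characteristic zero the essential dimension of the mod $2$
Arason invariant of an $n$-dimensional quadratic form can grow at least
quadratically with $n$. We deduce that, unlike the discriminant and the
Clifford invariant, this class cannot in general be written as a sum of
$O(n)$ symbols, even after a field extension of odd degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

Let $K$ be a field of characteristic not $2$. Write $I^a(K)$ for the $a$th
power of the fundamental ideal in the Witt ring $\rW(K)$, and $\rH^a(K)$ for
the Galois cohomology group $\rH^a(K, \ZZ/2\ZZ)$. A quadratic form
$q \in I^a(K)$ has an invariant $e_a(q) \in \rH^a(K)$, which determines its
Witt class modulo $I^{a+1}(K)$. For $a = 1$, $2$ and $3$ this is the
discriminant, the Clifford invariant and the Arason invariant, respectively.
The class $e_a(q)$ is a sum of symbols $(u_1) \cup \dots \cup (u_a)$. Given
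that $\dim(q) = n$, one would like to know how many symbols are required, and
how many independent parameters it takes to define this class.

The form $q$ itself depends on at most $n$ parameters, and for $a \le 2$ both
questions have an answer which is at most linear in $n$; see
Proposition~\ref{p.easy}. Our main result is that for $a = 3$ there is no
linear bound. In particular, the Arason invariant can require many more
parameters than the form it comes from.

\begin{theorem} \label{t.main}
Let $k$ be a field of characteristic $0$ and let $n \ge 8$ be even. There
exist a field $K \supseteq k$ and a form $q \in I^3(K)$ of dimension $n$ such
that the following holds for every extension $L/K$ of finite odd degree, with
\[ d = \frac{(n-6)^2}{24} \, . \]
\begin{enumerate}[\upshape (a)]
\item The class $e_3(q_L)$ does not come from $\rH^3(L_0)$ for any field
$k \subseteq L_0 \subseteq L$ with $\trdeg_k L_0 < d$.
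\item The class $e_3(q_L)$ is not a sum of fewer than $d/3$ symbols.
Equivalently, $q_L$ is not congruent modulo $I^4(L)$ to a sum of fewer than
$d/3$ three-fold Pfister forms.
\end{enumerate}
More generally, let $s$ be an integer with $0 \le 2s \le n-6$. Then
\textup{(a)} and \textup{(b)} hold with $d = (n-2s-6)^2/24 - s$ for every
finite extension $L/K$ whose degree is not divisible by $2^{s+1}$.
\end{theorem}

A quadratic lower bound in every degree $a \ge 3$ is given in
Corollary~\ref{c.higher}. We do not determine the exact order of growth.

Theorem~\ref{t.main} will be deduced from a general lower bound on the
essential dimension of a cohomology class, Theorem~\ref{t.bound}. There we
reduce the class to a differential form in characteristic $2$ and count the
parameters in the coefficients of that form.

\section{Essential dimension}
\label{s.ed}

Let $L/k$ be an extension of fields of characteristic not $2$ and let
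$\alpha \in \rH^a(L)$. The \emph{essential dimension} $\ed_k(\alpha)$ is the
least value of $\trdeg_k L_0$, where $L_0$ ranges over the fields between $k$
and $L$ such that $\alpha$ is the restriction of a class in $\rH^a(L_0)$.
This is Merkurjev's definition~\cite{bf}, applied to the functor $\rH^a$. The
\emph{symbol length} $\ell(\alpha)$ is the least number of symbols whose sum
is $\alpha$.

We put $\pf{u_1, \dots, u_a} = \langle 1, -u_1 \rangle \otimes \dots \otimes
\langle 1, -u_a \rangle$. The rule
$\pf{u_1, \dots, u_a} \mapsto (u_1) \cup \dots \cup (u_a)$ defines an
isomorphism
\begin{equation} \label{e.milnor}
e_a \colon I^a(L)/I^{a+1}(L) \longrightarrow \rH^a(L) ,
\end{equation}
compatible with field extensions. For $a = 3$ the map is due to
Arason~\cite{arason}, and it is bijective by work of
Merkurjev--Suslin~\cite{ms} and Rost. For arbitrary $a$
see~\cite{voevodsky, ovv}.

The next lemma is the parameter count used for sums of Pfister forms
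in~\cite[Section 5]{brv}.

\begin{lemma} \label{l.length}
For every $\alpha \in \rH^a(L)$ we have $\ed_k(\alpha) \le a \, \ell(\alpha)$.
\end{lemma}

\begin{proof}
A sum of $t$ symbols is defined over the field generated over $k$ by their
$at$ entries.
\end{proof}

From now until the end of Section~\ref{s.reduction}, $k$ is algebraically
closed of characteristic $0$. We fix an extension $v$ to $k$ of the $2$-adic
valuation of $\QQ$. Its value group $\Gamma$ is divisible, and its residue
field $\kappa$ is algebraically closed of characteristic $2$. Our reference
for valuations is~\cite{ep}.

By a \emph{dyadic function field} we will mean a finitely generated extension
$F/k$, together with a valuation extending $v$, whose value group is $\Gamma$
and whose residue field $\overline{F}$ is finitely generated over $\kappa$.
The basic example is $k(z_1, \dots, z_N)$ with the Gauss valuation, which
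assigns to a polynomial the least value of its coefficients. Its residue
field is $\kappa(z_1, \dots, z_N)$.

For a finitely generated extension $E/\kappa$ we write
$\Omega_E = \Omega_{E/\kappa}$ and $\Omega^a_E = \bigwedge^a \Omega_E$. Since
$\kappa$ is perfect, $\dim_E \Omega_E = \trdeg_\kappa E$.

\begin{lemma} \label{l.valuation}
Let $F$ be a dyadic function field.
\begin{enumerate}[\upshape (a)]
\item Every field $k \subseteq F_0 \subseteq F$ is a dyadic function field
for the restricted valuation, and
$\trdeg_\kappa \overline{F_0} \le \trdeg_k F_0$.
\item Let $L/F$ be a finite extension of degree not divisible by $2^{s+1}$.
Then the valuation extends to $L$ in such a way that $L$ is a dyadic function
field and the kernel of
$\Omega_{\overline{F}} \otimes_{\overline{F}} \overline{L} \to
\Omega_{\overline{L}}$ has dimension at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The value group of $F_0$ lies between those of $k$ and $F$, and a
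subextension of a finitely generated field extension is finitely generated.
The inequality is~\cite[Theorem 3.4.3]{ep}.

\smallskip
(b) Let $F^h$ be the henselization of $F$. Then $L \otimes_F F^h$ is a
product of fields, whose degrees over $F^h$ add up to $[L:F]$. One of these
fields has degree not divisible by $2^{s+1}$, and we give $L$ the valuation
induced from it. The value group of $L$ is torsion free and contains the
divisible group $\Gamma$ with finite index, so it equals $\Gamma$.

By Ostrowski's lemma, the residue degree of a finite extension of a henselian
field divides its degree. Hence $[\overline{L}:\overline{F}]$ is finite and
not divisible by $2^{s+1}$. It follows that $\overline{L}$ is generated by at
most $s$ elements over the separable closure of $\overline{F}$ in
$\overline{L}$, and so $\dim \Omega_{\overline{L}/\overline{F}} \le s$. In
the exact sequence
\[ \Omega_{\overline{F}} \otimes_{\overline{F}} \overline{L} \longrightarrow
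\Omega_{\overline{L}} \longrightarrow \Omega_{\overline{L}/\overline{F}}
\longrightarrow 0 \]
the first two terms have the same dimension. Thus the kernel of the first map
also has dimension at most $s$.
\end{proof}

\section{Reduction to differential forms}
\label{s.reduction}

Let $E/\kappa$ be a finitely generated field extension. We regard
\[ R(E) = E \otimes_{E^2} E \]
as an $E$-algebra through the first factor, and denote by $J(E)$ the kernel
of the multiplication map $R(E) \to E$. For $u \in E^*$ set
\[ \sigma(u) = u^{-1} \otimes u \in 1 + J(E) . \]
The map $\sigma$ is multiplicative and is trivial on squares. In particular,
$\sigma(u)^2 = 1$ for every $u$, and $\sigma$ is trivial on $\kappa^*$.

If $z_1, \dots, z_N$ is a $2$-basis of $E$ and $\eps_i = \sigma(z_i) - 1$,
then
\begin{equation} \label{e.R}
R(E) = E[\eps_1, \dots, \eps_N]/(\eps_1^2, \dots, \eps_N^2), \qquad
J(E) = (\eps_1, \dots, \eps_N) .
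\end{equation}
The standard isomorphism $J(E)/J(E)^2 \simeq \Omega_E$ takes $\sigma(u) - 1$
to $\dlog u = du/u$. By~\eqref{e.R} it extends multiplicatively to
isomorphisms $J(E)^a/J(E)^{a+1} \simeq \Omega^a_E$. All of these
constructions are functorial in $E$.

Now let $F$ be a dyadic function field. Each $x \in F^*$ can be written as
$x = cu$, where $c \in k^*$ and $u$ is a unit of the valuation ring. We put
\[ \Phi(x) = \sigma(\overline{u}) \in R(\overline{F}) . \]
A different choice of $c$ multiplies $\overline{u}$ by an element of
$\kappa^*$. Hence $\Phi$ is well defined. It is multiplicative, and it is
trivial on squares and on $k^*$.

\begin{lemma} \label{l.phi}
There is a ring homomorphism $\Phi \colon \rW(F) \to R(\overline{F})$ taking
$\langle x \rangle$ to $\Phi(x)$. It maps $I^a(F)$ into $J(\overline{F})^a$.
\end{lemma}

\begin{proof}
The ring $\rW(F)$ is the quotient of $\ZZ[F^*/F^{*2}]$ by the relations
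$\langle 1 \rangle + \langle -1 \rangle = 0$ and
\[ \langle x \rangle + \langle y \rangle =
\langle x + y \rangle (1 + \langle xy \rangle), \qquad x + y \ne 0; \]
see~\cite[Section II.4]{lam}. The first relation is respected because
$\Phi(-1) = 1$ and $2 = 0$ in $R(\overline{F})$. It remains to check that
\begin{equation} \label{e.witt}
\Phi(x) + \Phi(y) = \Phi(x+y) \bigl(1 + \Phi(x) \Phi(y) \bigr) .
\end{equation}
Denote the valuation of $F$ by $w$. By symmetry we may assume that
$w(x) \le w(y)$.

If $w(x) < w(y)$, then $\Phi(x+y) = \Phi(x)$, and \eqref{e.witt} follows from
$\Phi(x)^2 = 1$. If $w(x) = w(y) < w(x+y)$, then $y/x$ has residue $1$. Thus
$\Phi(x) = \Phi(y)$, and both sides of~\eqref{e.witt} vanish.

In the remaining case $x$, $y$ and $x + y$ have the same value. After scaling
by an element of $k^*$ they are units. Let $f$ and $g$ be the residues of $x$
and $y$, and put $f' = 1 \otimes f$ and $g' = 1 \otimes g$. Then
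$(f')^2 = f^2$ and $(g')^2 = g^2$, so
\[ (f' + g') \Bigl( 1 + \frac{f'g'}{fg} \Bigr) =
f' + g' + \frac{f}{g} \, g' + \frac{g}{f} \, f' =
(f + g) \Bigl( \frac{f'}{f} + \frac{g'}{g} \Bigr) . \]
Dividing by $f + g$ gives~\eqref{e.witt}.

Finally, $\Phi(\pf{x}) = 1 - \Phi(x)$ lies in $J(\overline{F})$ for every
$x \in F^*$, which proves the last assertion.
\end{proof}

Combining Lemma~\ref{l.phi} with~\eqref{e.milnor}, we obtain homomorphisms
\[ \delta \colon \rH^a(F) \longrightarrow \Omega^a_{\overline{F}} , \]
which commute with inclusions of dyadic function fields. For units
$u_1, \dots, u_a$ we have
\[ \delta \bigl( (u_1) \cup \dots \cup (u_a) \bigr) =
\dlog \overline{u}_1 \wedge \dots \wedge \dlog \overline{u}_a . \]
Given elements $z_1, \dots, z_m$ and a subset
$T = \{ i_1 < \dots < i_a \}$ of $\{ 1, \dots, m \}$, we abbreviate
$\dlog z_{i_1} \wedge \dots \wedge \dlog z_{i_a}$ to $\theta_T$. We can now
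state our lower bound on essential dimension.

\begin{theorem} \label{t.bound}
Let $F$ be a dyadic function field and let $\alpha \in \rH^a(F)$. Suppose
that $z_1, \dots, z_m \in \overline{F}$ have linearly independent
differentials, and that
\[ \delta(\alpha) = \sum_{|T| = a} \omega_T \, \theta_T , \qquad
\trdeg_\kappa \kappa(\omega_T : |T| = a) = \binom{m}{a} - \nu . \]
Let $0 \le s \le m$ and $r = m - s$. Then
\[ \ed_k(\alpha_L) \ge \frac{1}{r+1}
\Bigl( \binom{r}{a} - \nu - rs \Bigr) \]
for every finite extension $L/F$ of degree not divisible by $2^{s+1}$.
\end{theorem}

\begin{proof}
Extend the valuation to $L$ as in Lemma~\ref{l.valuation}(b). The forms
$\dlog z_1, \dots, \dlog z_m$ span a subspace of $\Omega_{\overline{L}}$ of
dimension at least $r$. After renumbering, we may assume that the first $r$
of them are linearly independent. Choose an $\overline{L}$-linear map
\[ \pi \colon \Omega_{\overline{L}} \longrightarrow \overline{L}^{\, r} \]
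which takes $\dlog z_1, \dots, \dlog z_r$ to the standard basis. Set
\begin{equation} \label{e.projection}
\omega' = \bigl( \textstyle\bigwedge^a \pi \bigr)
\bigl( \delta(\alpha_L) \bigr) \in
\textstyle\bigwedge^a \overline{L}^{\, r} .
\end{equation}
Let $\omega'_T$, for $T \subseteq \{ 1, \dots, r \}$ with $|T| = a$, be the
coordinates of $\omega'$ in the standard basis, and let
$C \subseteq \overline{L}$ be the field they generate over $\kappa$. We will
estimate $\trdeg_\kappa C$ in two ways.

First adjoin to $C$ the $rs$ coordinates of the vectors $\pi(\dlog z_i)$ with
$i > r$, and the $\binom{m}{a} - \binom{r}{a}$ elements $\omega_T$ with
$T \not\subseteq \{ 1, \dots, r \}$. For $T \subseteq \{ 1, \dots, r \}$ the
difference $\omega'_T - \omega_T$ is a polynomial over $\FF_2$ in the
elements we have adjoined. The enlarged field therefore contains every
$\omega_T$, and so it has transcendence degree at least $\binom{m}{a} - \nu$.
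This shows that
\begin{equation} \label{e.lower}
\trdeg_\kappa C \ge \binom{r}{a} - \nu - rs .
\end{equation}

Next suppose that $\alpha_L$ is the restriction of
$\alpha_0 \in \rH^a(L_0)$, where $k \subseteq L_0 \subseteq L$ and
$\trdeg_k L_0 = d$. By Lemma~\ref{l.valuation}(a), $L_0$ is a dyadic function
field, and its residue field $E_0$ has transcendence degree $d_0 \le d$ over
$\kappa$. Let $\eta_1, \dots, \eta_{d_0}$ be a basis of $\Omega_{E_0}$. Then
$\delta(\alpha_0)$ is an $E_0$-linear combination of exterior products of the
$\eta_j$, and its image in $\Omega^a_{\overline{L}}$ is $\delta(\alpha_L)$.
Hence $\omega'$ is an $E_0$-linear combination of exterior products of the
vectors $\pi(\eta_j)$. (The $\eta_j$ need not remain independent in
$\Omega_{\overline{L}}$ for this.) Thus $C$ is contained in the field
generated over $E_0$ by the $r d_0$ coordinates of these vectors, and
\begin{equation} \label{e.upper}
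\trdeg_\kappa C \le d_0 + r d_0 \le (r + 1) d .
\end{equation}
The theorem follows by comparing~\eqref{e.lower} and~\eqref{e.upper}.
\end{proof}

\begin{remark} \label{r.credit}
The maps $\Phi$ and $\delta$ are variants of known constructions. The ring
$E \otimes_{E^2} E$ was used by Kato~\cite{kato} to describe the Witt ring of
bilinear forms over $E$. The passage from the cohomology of a $p$-adic field
to differential forms on its residue field is due to Kato and to Bloch and
Kato; see~\cite{bk}. Chapman and Tignol~\cite{ct} applied dyadic valuations
to Pfister forms over complex function fields. Farb, Kisin and
Wolfson~\cite{fkw} used differential forms in characteristic $p$ to bound
essential dimension in characteristic $0$.

The point of Theorem~\ref{t.bound} is that it uses the coefficients of
$\delta(\alpha)$. For $a \ge 3$ the resulting bound can be much larger than
the number $m$ of differentials involved.
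\end{remark}

\section{Symbol lengths}
\label{s.length}

Before turning to the proof of Theorem~\ref{t.main}, we record two elementary
situations where linear bounds do hold, and compare the theorem with earlier
results. The class $e_1(q)$ is of course a single symbol.

\begin{proposition} \label{p.easy}
Let $K/k$ be an extension of fields of characteristic not $2$, and let
$q \in I^a(K)$ be a form of dimension $n \ge 2$.
\begin{enumerate}[\upshape (a)]
\item If $a = 2$, then $\ell(e_2(q)) \le n/2 - 1$ and
$\ed_k(e_2(q)) \le n - 2$.
\item If $k$ is algebraically closed and $K = k((t_1)) \cdots ((t_N))$, then
$\ed_k(e_a(q)) \le n$ for every $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $n = 2$, then $q$ is hyperbolic. Otherwise write
$q = \langle x, y, z \rangle \oplus q'$. In the Witt ring
\[ q = \langle x \rangle \pf{-xy, -xz} +
\bigl( \langle -xyz \rangle \oplus q' \bigr) , \]
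and the second term is a form of dimension $n - 2$ in $I^2(K)$. The first
inequality follows by induction, and the second by Lemma~\ref{l.length}.

\smallskip
(b) By Springer's theorem $\rW(K)$ is the group algebra $\FF_2[K^*/K^{*2}]$;
see \cite[Section VI.1]{lam}. Diagonalize $q$, and choose a basis
$u_1, \dots, u_N$ of $K^*/K^{*2}$ whose first $l \le n$ members span the
classes of the diagonal entries. The forms $\prod_{i \in T} \pf{u_i}$ are a
basis of $\rW(K)$, and those with $|T| \ge a$ are a basis of $I^a(K)$. Only
subsets $T$ of $\{ 1, \dots, l \}$ occur in the expansion of $q$. Hence
$e_a(q)$ is a sum of symbols in $u_1, \dots, u_l$.
\end{proof}

\begin{remark} \label{r.earlier}
The problem of bounding $\ell(e_a(q))$ in terms of $n = \dim(q)$ was taken up
by Kahn~\cite{kahn} and by Parimala and Suresh~\cite{ps}. For $a = 3$ some
bound exists, because the number of $3$-fold Pfister forms needed to express
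$q$ in $\rW(K)$ is bounded in terms of $n$; see~\cite[Section 4]{brv}.
Brosnan, Reichstein and Vistoli~\cite{brv} showed that this Pfister number
can be exponential in $n$. Their argument compares Witt equivalent forms, and
gives no bound modulo $I^4(K)$.

For symbol lengths over fields with finitely many square classes, and their
relation to Reed--Muller codes, see~\cite{hl} and~\cite{hor}. We know of no
earlier lower bound, on either $\ell(e_3(q))$ or $\ed_k(e_3(q))$, which is
more than linear in $n$.
\end{remark}

\begin{remark} \label{r.rost}
Every $n$-dimensional form $q \in I^3(K)$ comes from a torsor under the split
group $\Spin_n$, and $e_3(q)$ is the Rost invariant of this torsor;
see~\cite[p.~437]{kmrt}. Thus Theorem~\ref{t.main} is also a statement about
the Rost invariant of $\Spin_n$, viewed as a class with coefficients in
$\ZZ/2\ZZ$. We make no claim about descent to classes of higher order in
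$\rH^3(L_0, \QQ/\ZZ(2))$.

Ofek and Reichstein~\cite{or} computed the essential dimension of cohomology
classes over strictly henselian fields, and applied their formula to Rost
invariants. Proposition~\ref{p.easy}(b) shows that iterated Laurent series
fields over $k$ cannot produce a bound larger than $n$ for $\Spin_n$.
\end{remark}

\begin{remark}
We do not know whether $\ell(e_3(q))$ is bounded by a polynomial in $n$, or
whether Theorem~\ref{t.main} holds in odd characteristic.
\end{remark}

\section{Proof of Theorem~\ref{t.main}}
\label{s.proof}

We may assume that $k$ is algebraically closed. Indeed, if $L$ contains an
algebraic closure $k'$ of $k$ and $k \subseteq L_0 \subseteq L$, then
$\trdeg_{k'} (k' L_0) = \trdeg_k L_0$. We keep the notation of
Sections~\ref{s.ed} and~\ref{s.reduction}, and write $n = 2m + 2$, so that
$m \ge 3$. Our aim is to construct a form to which Theorem~\ref{t.bound}
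applies with $a = 3$ and $\nu = 0$.

Throughout this section $S$ ranges over the subsets of $\{ 1, \dots, m \}$
with two or three elements. Let
\[ K = k(z_1, \dots, z_m, (x_S)_S) \]
be the rational function field in the indicated variables, with the Gauss
valuation. We denote the residues of the variables by the same letters, so
that the residue field is $E = \kappa(z_1, \dots, z_m, (x_S)_S)$. Put
\[ z_S = \prod_{i \in S} z_i, \qquad y_S = 1 - z_S x_S^2, \qquad
b_i = \prod_{S \ni i} y_S, \qquad p_i = z_1 \cdots z_i , \]
with $p_0 = 1$, and define
\[ q = \langle -1, p_m \rangle \oplus \bigoplus_{i=1}^m
\langle b_i p_{i-1}, - b_i p_i \rangle . \]
This is a form of dimension $n$ over $K$.

\begin{lemma} \label{l.I3}
The form $q$ lies in $I^3(K)$, and in $\rW(K)$ we have
\begin{equation} \label{e.q}
q = - \sum_{i=1}^m \langle p_{i-1} \rangle \pf{z_i, b_i} .
\end{equation}
\end{lemma}

\begin{proof}
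The sum of the forms
$\langle p_{i-1}, -p_i \rangle = \langle p_{i-1} \rangle \pf{z_i}$
telescopes to $\langle 1, -p_m \rangle$. Hence
$q = \sum_i (\langle b_i \rangle - 1) \langle p_{i-1} \rangle \pf{z_i}$,
which is~\eqref{e.q}. Modulo $I^3(K)$, a $2$-fold Pfister form is unchanged
by scaling and is multiplicative in each of its two entries. Therefore
\[ q \equiv \sum_{i=1}^m \sum_{S \ni i} \pf{z_i, y_S} \equiv
\sum_S \pf{z_S, y_S} \pmod{I^3(K)} . \]
Each $\pf{z_S, y_S}$ is hyperbolic, since $\langle 1, -z_S \rangle$
represents $y_S$.
\end{proof}

\begin{lemma} \label{l.generic}
We have $\delta(e_3(q)) = \sum_{|T| = 3} \omega_T \, \theta_T$, where $T$
ranges over the three-element subsets of $\{ 1, \dots, m \}$ and the
$\binom{m}{3}$ coefficients $\omega_T \in E$ are algebraically independent
over $\kappa$.
\end{lemma}

\begin{proof}
We compute $\Phi(q)$ in $R(E)$. The variables form a $2$-basis of $E$, so
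\eqref{e.R} applies. For $1 \le i \le m$ and for each $S$, set
\[ \eps_i = \sigma(z_i) - 1, \qquad
\gamma_S = \sigma(z_S) - 1 = \prod_{i \in S} (1 + \eps_i) - 1, \qquad
c_S = \frac{z_S x_S^2}{1 + z_S x_S^2} . \]
Each $x_S$ is algebraic over $\kappa(z_1, \dots, z_m, c_S)$. Consequently the
elements $c_S \in E$ are algebraically independent over $\kappa$.

Since $x_S^2 \in E^2$, we have
$1 \otimes \overline{y}_S = 1 + z_S x_S^2 \, \sigma(z_S)$. Dividing by
$\overline{y}_S = 1 + z_S x_S^2$, we find that
$\Phi(y_S) = 1 + c_S \gamma_S$. Now~\eqref{e.q} gives
\begin{equation} \label{e.phiq}
\Phi(q) = \sum_{i=1}^m \eps_i \prod_{l < i} (1 + \eps_l) \cdot
\Bigl( \prod_{S \ni i} (1 + c_S \gamma_S) - 1 \Bigr) .
\end{equation}
The right hand side is a polynomial over $\FF_2$ in $\eps_1, \dots, \eps_m$
and the $c_S$. By Lemmas~\ref{l.phi} and~\ref{l.I3} it has no terms of degree
less than $3$ in the $\eps_i$. Thus $\delta(e_3(q))$ has the stated shape,
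and $\omega_T$ is the coefficient of $\prod_{i \in T} \eps_i$
in~\eqref{e.phiq}.

Each $\omega_T$ is a polynomial in the $c_S$ with zero constant term. It
suffices to show that the linear parts of these polynomials are linearly
independent. Indeed, given a non-trivial polynomial relation among the
$\omega_T$, its homogeneous component of lowest degree would be a non-trivial
relation among their linear parts.

The coefficient of $c_S$ in the part of~\eqref{e.phiq} which is linear in the
$c$'s is
\[ \gamma_S \cdot \sum_{i \in S} \eps_i \prod_{l < i} (1 + \eps_l) . \]
Let $\lambda_S$ be its component of degree $3$ in the $\eps_i$. The linear
parts of the $\omega_T$ are independent if and only if the $\lambda_S$ span
the space with basis $\eps_h \eps_j \eps_i$, $h < j < i$, since these two
families are given by transposed matrices.

To compute $\lambda_S$, put
\[ \xi = \sum_{i \in S} \eps_i, \qquad
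\zeta = \sum_{\substack{l < i \\ l, i \in S}} \eps_l \eps_i, \qquad
\rho = \sum_{\substack{l < i \\ l \notin S, \; i \in S}} \eps_l \eps_i . \]
Up to terms of degree at least $3$, the two factors above are $\xi + \zeta$
and $\xi + \zeta + \rho$. Hence
$\lambda_S = \xi(\zeta + \rho) + \zeta \xi = \xi \rho$. For fixed
$l \notin S$ the element $\sum_{i \in S, \, i > l} \eps_i$ has square zero,
so its product with $\xi$ equals its product with
$\sum_{h \in S, \, h < l} \eps_h$. This yields
\begin{equation} \label{e.lambda}
\lambda_S = \sum_{\substack{h < l < i \\ h, i \in S, \; l \notin S}}
\eps_h \eps_l \eps_i .
\end{equation}

Now let $h < j < i$, and group the terms of $\lambda_{\{h, j, i\}}$
in~\eqref{e.lambda} according to their two outer indices. The pairs
$\{ h, j \}$ and $\{ j, i \}$ contribute $\lambda_{\{h, j\}}$ and
$\lambda_{\{j, i\}}$. The pair $\{ h, i \}$ contributes every term of
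$\lambda_{\{h, i\}}$ except $\eps_h \eps_j \eps_i$. Therefore
\[ \eps_h \eps_j \eps_i = \lambda_{\{h, j, i\}} + \lambda_{\{h, j\}} +
\lambda_{\{j, i\}} + \lambda_{\{h, i\}} , \]
and the $\lambda_S$ span, as required.
\end{proof}

We can now finish the proof of Theorem~\ref{t.main}. Let $0 \le 2s \le n - 6$
and let $L/K$ be a finite extension of degree not divisible by $2^{s+1}$. Put
$r = m - s$, so that $r - 2 = (n - 2s - 6)/2 \ge 0$. By Lemma~\ref{l.generic}
we may apply Theorem~\ref{t.bound} to $\alpha = e_3(q)$ with $\nu = 0$. Using
the inequality $r(r-1) \ge (r-2)(r+1)$, we obtain
\begin{align*}
\ed_k(e_3(q_L)) & \ge \frac{r(r-1)(r-2)}{6(r+1)} - \frac{rs}{r+1} \\
& \ge \frac{(r-2)^2}{6} - s = \frac{(n - 2s - 6)^2}{24} - s .
\end{align*}
This proves part (a). Part (b) follows from Lemma~\ref{l.length} and the
isomorphism~\eqref{e.milnor}. Extensions of odd degree correspond to $s = 0$.
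\qed

\medskip
The same form shows that there is no linear bound in any degree $a \ge 3$.

\begin{corollary} \label{c.higher}
Let $k$ be a field of characteristic $0$ and let $a, m \ge 3$. There exist a
field $K' \supseteq k$ and a form $q' \in I^a(K')$ of dimension
$2^{a-2}(m+1)$ such that
\[ a \, \ell(e_a(q'_L)) \ge \ed_k(e_a(q'_L)) \ge
\frac{1}{m + a - 2} \binom{m}{3} \]
for every extension $L/K'$ of finite odd degree.
\end{corollary}

\begin{proof}
As before, we may assume that $k$ is algebraically closed. Give
$K' = K(t_1, \dots, t_{a-3})$ the Gauss valuation and set
$q' = q \otimes \pf{t_1, \dots, t_{a-3}}$. Then
\[ \delta(e_a(q')) = \sum_{|T| = 3} \omega_T \, \theta_T \wedge
\dlog t_1 \wedge \dots \wedge \dlog t_{a-3} . \]
The coefficients generate a field of transcendence degree $\binom{m}{3}$ over
$\kappa$. Apply Theorem~\ref{t.bound} with $s = 0$ to the $m + a - 3$
elements $z_i$ and $t_j$, and then use Lemma~\ref{l.length}.
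\end{proof}

\begin{remark}
By~\eqref{e.q} the form $q$ is split by $K(\sqrt{z_1}, \dots, \sqrt{z_m})$,
an extension of degree $2^{n/2 - 1}$. So the range of $s$ in
Theorem~\ref{t.main} cannot be enlarged by much. Conversely, suppose that
$e_3(q_L) = 0$, and let $2^s$ be the highest power of $2$ dividing $[L:K]$.
The theorem shows that either $2s > n - 6$ or
$(n - 2s - 6)^2 \le 24 s \le 12 n$. In both cases
$s \ge n/2 - 3 - \sqrt{3n}$.
\end{remark}

\begin{remark}
For small $n$ one can extract more from Lemma~\ref{l.generic}.
Karpenko~\cite{karpenko} proved that a generic $16$-dimensional form in $I^3$
is not Witt equivalent to a sum of three $3$-fold Pfister forms. For $n = 16$
our form $q$ is not such a sum even modulo $I^4$, over any extension $L/K$ of
odd degree.

Indeed, here $m = 7$. Let $V = \kappa^7$, and let $Z \subseteq \bigwedge^3 V$
be the union of the subspaces $V \wedge \bigwedge^2 U$, where $U$ ranges over
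the $4$-dimensional subspaces of $V$. Then $Z$ is closed, and
$\dim Z \le 12 + 22 = 34$. Suppose that $P_1, P_2, P_3 \subset V$ are
$3$-dimensional subspaces which meet pairwise in $0$. The kernel of
$P_1 \oplus P_2 \oplus P_3 \to V$ contains a plane. This plane projects
isomorphically onto a plane $U_i \subset P_i$ for each $i$, and
$U_3 \subset U_1 + U_2$. Taking $U = U_1 + U_2$, we see that
$\sum_i \bigwedge^3 P_i \subseteq Z$. By density, every sum of three
decomposable $3$-vectors lies in $Z$.

If $\ell(e_3(q_L)) \le 3$, then the element $\omega'$ of~\eqref{e.projection},
formed with $s = 0$, is such a sum over $\overline{L}$. It is therefore an
$\overline{L}$-point of $Z$. This is impossible, because its $35$ coordinates
$\omega_T$ are algebraically independent over $\kappa$.
\end{remark}

\end{document}
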